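\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\allowdisplaybreaks[1]

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\mc{{\mathbb{C}}}
\def\mz{{\mathbb{Z}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cD{{\mathcal{D}}}
\def\cF{{\mathcal{F}}}
\def\cR{{\mathcal{R}}}
\def\cT{{\mathcal{T}}}
\def\ba{{\mathbf{a}}}
\def\bb{{\mathbf{b}}}
\def\bu{{\mathbf{u}}}
\def\bw{{\mathbf{w}}}
\def\bz{{\mathbf{z}}}
\def\qtr{{\mathrm{Tr}}_q}
\def\qdet{{\mathrm{det}}_q}
\def\tp{{\mathsf{T}}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
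\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}
\title{Quantized trace rings are Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} Over any field and for every non-zero $q$, the ring of
quantum invariants of several $N\times N$ matrices degenerates to a twisted
normal semigroup algebra. We deduce that it is an Auslander--Gorenstein
maximal order, and that the quantized trace ring is a noetherian domain and a
Cohen--Macaulay module over it. For $q=1$ this extends Van den Bergh's theorem
on trace rings to all characteristics.
\end{abstract}

\medskip
\noindent 2020 Mathematics Subject Classification. 16R30, 16T20, 16E65, 13A50


\section{Introduction}\label{sec:intro}

Fix integers $N,m\geq 2$, and let $GL_N(\mc)$ act on $m$-tuples of $N\times N$
matrices by conjugation. Denote by $\cR(N,m)$ the algebra of invariant
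polynomial functions, and by $\cT(N,m)$ the {\it trace ring}, which consists of
the equivariant polynomial maps to $M_N(\mc)$. The first is a normal affine
domain of dimension
\[h=(m-1)N^2+1,\]
and it is Gorenstein as a consequence of the Hochster--Roberts theorem
\cite{hr}. The second is a domain \cite{am} and a finite module over the first
\cite{pr}. Van den Bergh \cite{vdb} proved that this module is
Cohen--Macaulay, a property that modules of covariants do not have in general.
In positive characteristic the invariants were described by Donkin \cite{don},
and Hashimoto \cite{ha} showed that they still form a Cohen--Macaulay ring.

Quantum analogues $\cR_q(N,m)$ and $\cT_q(N,m)$ were introduced by Domokos and
Lenagan \cite{dl}. For complex $q$ not a root of unity, they showed that both
have the classical Hilbert series, and that both are noetherian if $N=2$.
Replacing matrices by group elements one obtains the quantum moduli algebras of
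punctured spheres. Over $\mc(q)$ these are finitely generated noetherian
domains, by work of Baseilhac, Faitg and Roche \cite{br}, \cite{bfr1}. At odd
roots of unity the same authors treat the invariants of the small quantum group
in \cite{bfr2}, and leave the full invariants and the maximal order property to
later work. On the homological side, St-Pierre \cite{stp} recently obtained a
Hochster--Roberts theorem for very general members of a flat family of
quantizations. Such a statement does not identify the parameters to which it
applies. Moreover, at a root of unity there is no Reynolds operator, so even
Hilbert's proof of finite generation is unavailable.

We show here that no parameter is exceptional. Let $K$ be any field and let $q$
be any non-zero element of $K$. Then $\cR_q(N,m)$ and $\cT_q(N,m)$ are finitely
generated noetherian domains with the classical Hilbert series
(Theorems~\ref{th:leading} and~\ref{th:domain}). The algebra $\cR_q(N,m)$ is
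Auslander--Gorenstein, Cohen--Macaulay and a maximal order
(Theorem~\ref{th:invariants}). The trace ring $\cT_q(N,m)$ is a maximal
Cohen--Macaulay module over it on both sides. Unless $N=m=2$, the quantum trace
form is a perfect pairing, and $\cT_q(N,m)$ is itself Auslander--Gorenstein
(Theorem~\ref{th:trace}). Taking $q=1$ we get an elementary proof of Van den
Bergh's theorem, and its extension to positive characteristic, which appears to
be new.

The proofs rest on an explicit description of the leading monomials. Those of
the invariants are the lattice points of a polyhedral cone $C$. Those of the
trace ring are the lattice points of $N^2$ polyhedra, and the main point is that
each of these sets is cut out by a rational translate of $C$.

Toric degenerations of this kind are known for Schubert varieties \cite{ca},
for branching algebras \cite{hjltw}, and for complex character varieties of
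free groups \cite{man}. Their use for homological questions about quantum
algebras follows Rigal and Zadunaisky \cite{rz1}, \cite{rz2}. Our inequalities
are those of the crystal structures on integer matrices, see \cite{vl}. The
fact that translates of a cone give Cohen--Macaulay modules is due to Stanley
\cite{st}; see also \cite{bg}.


\section{Two products on quantum matrices}\label{sec:products}

For background on quantum groups we refer to \cite{ks}, \cite{maj}. Let
$\cF=\cF_q(M_N)$ be the bialgebra over $K$ generated by the entries of
$T=(t^i_j)$, with relations $RT_1T_2=T_2T_1R$. The non-zero entries of $R$ are
\[R^{ii}_{ii}=q,\qquad R^{ik}_{ik}=1\quad(i\neq k),\qquad
R^{ik}_{ki}=q-q^{-1}\quad(i>k).\]
It is a domain with the Hilbert series of a polynomial ring in $N^2$ variables.
Inverting the quantum determinant gives the Hopf algebra $H=\cF_q(GL_N)$, with
antipode $S$ and universal r-form $r(t^i_j,t^k_l)=R^{ik}_{jl}$. We use
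Sweedler's notation without summation signs, and $q^{\bullet}$ stands for an
unspecified integer power of $q$.

All comodules are right $H$-comodules. Restriction to the diagonal torus grades
them by weights in $\mz^N$. The standard basis of $\mz^N$ is
$\epsilon_1,\ldots,\epsilon_N$, the scalar product is $\langle\ ,\ \rangle$,
and $\alpha_c=\epsilon_c-\epsilon_{c+1}$. The comodules $V$ and $V^*$ are given
by $e_j\mapsto\sum_i e_i\otimes t^i_j$ and
$e^j\mapsto\sum_i e^i\otimes S(t^j_i)$. Integer vectors are always compared
lexicographically, and matrices are read row by row for this purpose. In
particular, positive roots are larger than zero.

Given coactions $\rho$ on $M$ and $\sigma$ on $M'$, define an operator on
$M\otimes M'$ by $r_{\rho,\sigma}(u\otimes v)=r(u_1,v_1)u_0\otimes v_0$. Since
$R$ is triangular, for $u,v$ of weights $\mu,\nu$ we have
\begin{equation}\label{eq:triangular}
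r_{\rho,\sigma}(u\otimes v)\in q^{\bullet}u\otimes v+
\sum_{\gamma>0}M_{\mu-\gamma}\otimes M'_{\nu+\gamma}.
\end{equation}
If $\sigma_1,\ldots,\sigma_n$ are commuting coactions on one space, we write
$\sigma_1*\cdots*\sigma_n$ for the coaction obtained by applying all of them
and multiplying the $n$ factors from $H$ in this order. The coaction on a tensor
product of comodules is an example.

The space $\cF$ carries the commuting coactions
\[\rho'(f)=f_2\otimes S(f_1),\qquad \rho''(f)=f_1\otimes f_2,\]
and two further associative products, namely
\[f\circ g=r(f_1,g_1)f_2g_2,\qquad
f\cdot g=r(f_2,S(g_1))\,f_1\circ g_2.\]
The second is Majid's transmutation, and $(\cF,\cdot)$ is the {\it reflection
equation algebra}, a comodule algebra under $\rho'*\rho''$ (see Section 7.4 of
\cite{maj} or Section 10.3 of \cite{ks}). Let $\cA=\cA_q(N,m)$ be its $m$th
braided tensor power. So $\cA=\cF^{\otimes m}$ as a comodule, and
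$yx=r(y_1,x_1)x_0y_0$ whenever $x$ lies in an earlier tensor factor than $y$.
Write $\rho_{2k-1}$ and $\rho_{2k}$ for the coactions $\rho'$ and $\rho''$ on
the $k$th factor. The conjugation coaction on $\cA$ is
$\beta=\rho_1*\cdots*\rho_{2m}$, and the algebras of \cite{dl} are
\begin{align*}
\cR&=\cR_q(N,m)=\{f\in\cA\mid\beta f=f\otimes 1\},\\
\cT&=\cT_q(N,m)=\{F\in M_N(\cA)\mid\beta F=S(T)FT\}.
\end{align*}
(The group used there is $SL_N$. This makes no difference, because the
coefficients of $\beta$ lie in the degree zero part of $H$, which embeds into
$\cF_q(SL_N)$.) Both are graded by the degrees in the $m$ factors, and $\cR$
sits in $\cT$ as the scalar matrices. Sending $F=(f^i_j)$ to
$\sum e_i\otimes f^i_j\otimes e^j$ identifies $\cT$ with the coinvariants of
$V\otimes\cA\otimes V^*$.

Set $\cB=(\cF,\circ)$, and write $x^i_j$ for $t^i_j$ as an element of $\cB$.
The product $\circ$ clearly respects $\rho''$. It respects $\rho'$ because
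$r(f_1,g_1)f_2g_2=g_1f_1r(f_2,g_2)$. For a matrix $a=(a^i_j)$ of non-negative
integers, let $x^a$ be the $\circ$-product of the powers $(x^i_j)^{a^i_j}$,
taken row by row. Its weights for $\rho'$ and $\rho''$ are $-\row a$ and
$\col a$, where $\row a$ and $\col a$ are the vectors of row sums and column
sums. For a tuple $\ba=(a(1),\ldots,a(m))$ put
$x^{\ba}=x^{a(1)}\otimes\cdots\otimes x^{a(m)}$, and define
\begin{align*}
\key(\ba)&=(-\row a(1),\col a(1),\ldots,-\row a(m),\col a(m);\ 0,0;\ \ba),\\
\key(i,j,\ba)&=\key(\ba)+(\epsilon_i,0,\ldots,0,-\epsilon_j;\ i,j;\ 0).
\end{align*}

\begin{proposition}\label{prop:order}
\begin{itemize}
\item[(i)] The $x^a$ form a basis of $\cB$. A product of generators of $\cB$ in
which $x^i_j$ occurs $a^i_j$ times equals $q^{\bullet}x^a$ plus a linear
combination of the $x^b$ with $b>a$.
\item[(ii)] In $\cA$, the product $x^{\ba}x^{\bb}$ equals
$q^{\bullet}x^{\ba+\bb}$ plus a linear combination of basis elements with
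larger key.
\end{itemize}
\end{proposition}

\begin{proof} (i) The $\circ$-products of $d$ generators arise from the ordinary
products by an invertible linear transformation of the upper indices. Hence the
$x^i_j$ generate $\cB$. From $T_1\circ T_2=RT_1T_2$ we get
$R_{21}(T_1\circ T_2)=(T_2\circ T_1)R$. In coordinates this says that two
generators commute up to a power of $q$, with the exception
\[x^i_j\circ x^k_l-x^k_l\circ x^i_j=(q-q^{-1})\,x^k_j\circ x^i_l
\qquad\mbox{ for }k<i,\ j<l.\]
The right hand side has the larger exponent matrix, since $(k,j)$ precedes the
other three positions. The second claim follows by downward induction on $a$ in
each degree. So the $x^a$ span $\cB$, and they are independent by a dimension
count.

(ii) The form $r$ is multiplicative in each argument. Therefore the
multiplication of $\cA$ is a composition of operators $r_{\rho_t,\rho_s}$ with
$s<t$, followed by the factorwise product $\circ$. By \eqref{eq:triangular},
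such an operator acts by $q^{\bullet}$, up to terms in which the $s$th weight
has increased and the earlier weights are unchanged. These terms have larger
key. Now apply (i) in each factor.
\end{proof}

The {\it leading exponent} of a non-zero $f\in\cA$ is the $\ba$ of smallest key
such that $x^{\ba}$ occurs in $f$. The leading exponent of a non-zero
$F\in M_N(\cA)$ is the triple $(i,j,\ba)$ of smallest key such that $x^{\ba}$
occurs in the $(i,j)$-entry. By Proposition~\ref{prop:order}, if $f$ and $F$
have leading exponents $\bb$ and $(i,j,\ba)$, then both $fF$ and $Ff$ have
leading exponent $(i,j,\ba+\bb)$.


\section{Root strings in comodules}\label{sec:strings}

Let $\alpha=\epsilon_c-\epsilon_{c'}$ with $|c-c'|=1$. Factor out of $H$ all
off-diagonal generators except $y=t^{c'}_c$. The quotient has the basis
$z^{\mu}y^n$ $(\mu\in\mz^N,\ n\geq 0)$, where the $z_i=t^i_i$ commute with each
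other, and commute with $y$ up to powers of $q$. A coaction $\rho$ now sends a
vector $v$ of weight $\mu$ to
\[\sum_{n\geq 0}F^{\alpha,n}_{\rho}v\otimes z^{\mu-n\epsilon_c}y^n,\]
where $F^{\alpha,n}_{\rho}v$ has weight $\mu-n\alpha$, and
$F^{\alpha,0}_{\rho}v=v$. For $v\neq 0$ put
\[\varphi^{\alpha}_{\rho}(v)=\max\{n\mid F^{\alpha,n}_{\rho}v\neq 0\}.\]
This is zero if $v$ is a coinvariant. On a common weight vector of two
commuting coactions we have
\begin{equation}\label{eq:leibniz}
F^{\alpha,n}_{\rho*\sigma}=\sum_{s+t=n}q^{\bullet}
F^{\alpha,s}_{\rho}F^{\alpha,t}_{\sigma}.
\end{equation}
Note also that $\varphi^{\alpha}_{\rho}$ cannot increase under a linear map
that commutes with the operators $F^{\alpha,n}_{\rho}$.

In the semisimple case the next two lemmas are classical, see \cite{prv}. We
need them without semisimplicity.

\begin{lemma}\label{lem:string}
If $v\neq 0$ has weight $\mu$, then
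$\varphi^{\alpha}_{\rho}(v)-\varphi^{-\alpha}_{\rho}(v)
=\langle\mu,\alpha\rangle$.
\end{lemma}

\begin{proof} Restricting to a diagonal block, we may assume that $N=2$ and
$\alpha=\alpha_1$. The coaction embeds our comodule into a direct sum of copies
of $H$, so we regard $v$ as a tuple of elements of $H$. Multiplication by
$\qdet$ changes neither side of the equality. Thus we may assume that all the
components of $v$ lie in $\cF$, and that one of them is not divisible by
$\qdet$.

Let $W_{s,t}\subset\cF$ be spanned by the monomials of degree $s$ in the first
column and degree $t$ in the second. On this space $\varphi^{\alpha}\leq s$. The
operator $F^{\alpha,s}$ replaces each lower index $1$ of a monomial by $2$, up
to a factor $q^{\bullet}$. So it maps $W_{s,t}$ onto $W_{0,s+t}$, and its kernel
has dimension $(s+1)(t+1)-(s+t+1)=st$. The kernel contains
$\qdet W_{s-1,t-1}$, which has the same dimension. Consequently
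$\varphi^{\alpha}=s$ precisely on those elements of $W_{s,t}$ that are not
divisible by $\qdet$. This gives $\varphi^{\alpha}(v)=\mu_1$, and in the same
way $\varphi^{-\alpha}(v)=\mu_2$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $\sigma_1,\ldots,\sigma_n$ be commuting coactions, and let $\sigma$ be
$\sigma_1*\cdots*\sigma_n$ or $\sigma_n*\cdots*\sigma_1$. Let $v$ be a weight
vector for $\sigma$, whose component $v'$ of weights $(\nu_1,\ldots,\nu_n)$ is
non-zero. Suppose that $v$ has no component of weights
$(\nu_1+k_1\alpha,\ldots,\nu_n+k_n\alpha)$ with $(k_1,\ldots,k_n)<0$. Then for
every $s$ we have
\[\langle\nu_1+\cdots+\nu_{s-1},\alpha\rangle+\varphi^{\alpha}_{\sigma_s}(v')
\leq\varphi^{\alpha}_{\sigma}(v).\]
\end{lemma}

\begin{proof} By \eqref{eq:leibniz}, the projection onto the weights in
$\prod_s(\nu_s+\mz\alpha)$ commutes with the operators $F^{\alpha,k}_{\sigma}$.
So we may discard all other components of $v$. Let $\tau$ be the product of
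$\sigma_2,\ldots,\sigma_n$, and let $v_1$ be the part of $v$ of
$\sigma_1$-weight $\nu_1$. By assumption, no part of $v$ has $\sigma_1$-weight
$\nu_1-k\alpha$ with $k>0$.

It follows from \eqref{eq:leibniz} that the part of $F^{\alpha,k}_{\sigma}v$ of
$\sigma_1$-weight $\nu_1-k\alpha$ is $q^{\bullet}F^{\alpha,k}_{\sigma_1}v_1$.
Hence $\varphi^{\alpha}_{\sigma_1}(v')\leq\varphi^{\alpha}_{\sigma_1}(v_1)
\leq\varphi^{\alpha}_{\sigma}(v)$, which is the case $s=1$. Similarly, the part
of $F^{-\alpha,k}_{\sigma}v$ of $\sigma_1$-weight $\nu_1$ is
$q^{\bullet}F^{-\alpha,k}_{\tau}v_1$, so
$\varphi^{-\alpha}_{\tau}(v_1)\leq\varphi^{-\alpha}_{\sigma}(v)$. By
Lemma~\ref{lem:string} this reads
\[\langle\nu_1,\alpha\rangle+\varphi^{\alpha}_{\tau}(v_1)
\leq\varphi^{\alpha}_{\sigma}(v).\]
The remaining cases follow by induction on $n$, applied to $v_1$ and $\tau$.
\end{proof}

For a vector $\kappa$, a matrix $a$, and indices $1\leq c<N$, $1\leq p\leq N$,
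set
\[D_{cp}(\kappa,a)=\langle\kappa,\alpha_c\rangle
+\sum_{j>p}a^c_j-\sum_{j\geq p}a^{c+1}_j.\]
The transpose of $a$ is denoted by $a^{\tp}$.

\begin{lemma}\label{lem:matrix}
Let $0\neq f\in\cB$ be a weight vector for $\rho'$ and for $\rho''$, and let $a$
be the smallest matrix such that $x^a$ occurs in $f$. Then for all $c,p$ we have
\[\varphi^{\alpha_c}_{\rho'}(f)\geq-D_{cp}(0,a),\qquad
\varphi^{-\alpha_c}_{\rho''}(f)\geq-D_{cp}(0,a^{\tp}).\]
\end{lemma}

\begin{proof} Under $\rho''$, the comodule $\cB$ is the tensor product of the
$N$ subalgebras generated by the rows of $(x^i_j)$. The $i$th factor of $x^a$
has weight $(a^i_1,\ldots,a^i_N)$, and $\varphi^{\alpha_c}$ takes the value
$a^i_c$ on it. The minimality of $a$ allows us to apply Lemma~\ref{lem:tensor}
with $\alpha=\alpha_c$, and we obtain
\[\varphi^{\alpha_c}_{\rho''}(f)\geq\sum_{i<p}(a^i_c-a^i_{c+1})+a^p_c.\]
Under $\rho'$, it is the tensor product of the subalgebras generated by the
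columns. By Proposition~\ref{prop:order} (i), the smallest exponent of $f$ is
still $a$ when monomials are ordered column by column. Now the $j$th factor has
weight $-(a^1_j,\ldots,a^N_j)$, and $\varphi^{-\alpha_c}$ takes the value
$a^c_j$ on it. Adding $k_j(-\alpha_c)$ to this weight adds $k_j$ to $a^c_j$ and
subtracts it from $a^{c+1}_j$. If $(k_1,\ldots,k_N)<0$, the resulting matrix is
smaller than $a$. So Lemma~\ref{lem:tensor} applies with $\alpha=-\alpha_c$,
giving
\[\varphi^{-\alpha_c}_{\rho'}(f)\geq\sum_{j<p}(a^c_j-a^{c+1}_j)+a^c_p.\]
Lemma~\ref{lem:string} turns these two inequalities into the stated ones.
\end{proof}


\section{Leading terms of coinvariants}\label{sec:leading}

Let $\xi,\eta\in\mz^N$, and let $\ba$ be an $m$-tuple of real matrices such that
\begin{equation}\label{eq:weight}
\sum_{k=1}^m(\row a(k)-\col a(k))=\xi-\eta.
\end{equation}
Put $\kappa_0=\kappa_m=0$, and
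\[\kappa_k=-\xi+\sum_{l\leq k}(\row a(l)-\col a(l))\qquad\mbox{ for }0<k<m.\]
For $k=1,\ldots,m$ define
\[P^k_{cp}=D_{cp}(\kappa_{k-1},a(k)),\qquad
Q^k_{cp}=D_{cp}(\kappa_k,a(k)^{\tp}).\]
These are linear functions of $(\ba,\xi)$. Let $\Gamma(\xi,\eta)$ be the set of
integral solutions of \eqref{eq:weight} for which
\begin{equation}\label{eq:inequalities}
\forall i,j,k,c,p:\quad a(k)^i_j\geq 0,\quad P^k_{cp}\geq 0,\quad
Q^k_{cp}\geq 0.
\end{equation}
We abbreviate $\Gamma=\Gamma(0,0)$,
$\Gamma_{ij}=\Gamma(\epsilon_i,\epsilon_j)$ and
$\Gamma^-_{ij}=\Gamma(-\epsilon_i,-\epsilon_j)$. By Gordan's Lemma, $\Gamma$ is
a finitely generated monoid, and $\Gamma_{ij}$ is a finite union of translates
of $\Gamma$. The multidegree of $\ba$ is that of $x^{\ba}$.

\begin{proposition}\label{prop:count}
In each multidegree, the number of elements of $\Gamma$ is the dimension of the
corresponding component of $\cR(N,m)$. The same holds for $\cT(N,m)$ with either
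of the disjoint unions $\coprod\Gamma_{ij}$ and $\coprod\Gamma^-_{ij}$ in place
of $\Gamma$.
\end{proposition}

\begin{proof} In this proof $V_{\lambda}$ is the simple $GL_N(\mc)$-module of
highest weight $\lambda$, and $c^{\lambda}_{\kappa\nu}$ is its multiplicity in
$V_{\kappa}\otimes V_{\nu}$, taken to be zero if some index is not dominant. We
use Zelevinsky's form of the Littlewood--Richardson rule \cite{zel}. It states
that the scalar product of the skew Schur functions $s_{\lambda/\kappa}$ and
$s_{\lambda'/\kappa'}$ counts the semistandard tableaux of shape
$\lambda/\kappa$ and content $\lambda'-\kappa'$ with the following property: if
the rows are read from the top down, each from right to left, then $\kappa'$
plus the content of any initial segment is a partition.

Consider the matrices $a$ of non-negative integers with
$\row a=\lambda-\kappa$ and $\col a=\lambda'-\kappa'$, for which all
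$D_{cp}(\kappa,a)$ and $D_{cp}(\kappa',a^{\tp})$ are non-negative. The cases
$p=1$ and $p=N$ force the four weights to be dominant, and after adding a
multiple of $(1,\ldots,1)$ they are partitions. Rotate $\lambda/\kappa$ through
$180$ degrees, which does not change $s_{\lambda/\kappa}$, and fill its
$(N+1-i)$th row increasingly with $a^i_j$ entries $j$, for $j=1,\ldots,N$. The
first set of inequalities says that the tableau is semistandard, and the second
is the condition on initial segments. So the number of such matrices is
$\sum_{\nu}c^{\lambda}_{\kappa\nu}c^{\lambda'}_{\kappa'\nu}$.

It follows that the number of elements of $\Gamma$ of multidegree
$(d_1,\ldots,d_m)$ is
\[\sum\ \prod_{k=1}^m
c^{\lambda_k}_{\kappa_{k-1}\nu_k}c^{\lambda_k}_{\kappa_k\nu_k},\]
summed over partitions $\nu_k$ of $d_k$, and over all $\lambda_k$ and
$\kappa_1,\ldots,\kappa_{m-1}$. The sum of the $k$th factor over $\lambda_k$ is
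the multiplicity of $V_{\kappa_k}$ in
$V_{\kappa_{k-1}}\otimes V_{\nu_k}\otimes V_{\nu_k}^*$. By Cauchy's formula the
total is therefore the dimension of the invariants in
$W=\bigotimes_kS^{d_k}(M_N(\mc)^*)$.

For $\Gamma_{ij}$, the first factor is replaced by
$c^{\nu_1-\epsilon_i}_{\kappa_1\nu_1}$ and the last by
$c^{\nu_m-\epsilon_j}_{\kappa_{m-1}\nu_m}$. Since
$(\mc^N)^*\otimes V_{\nu}=\bigoplus_iV_{\nu-\epsilon_i}$, summation over $i,j$
gives the dimension of the invariants in $(\mc^N)^*\otimes W\otimes\mc^N$. For
$\Gamma^-_{ij}$ the roles of $\mc^N$ and its dual are interchanged.
\end{proof}

\begin{theorem}\label{th:leading}
The leading exponents of the elements of $\cR$ are precisely the elements of
$\Gamma$. Those of the elements of $\cT$ are precisely the triples $(i,j,\ba)$
with $\ba\in\Gamma_{ij}$. In particular, for every $K$ and $q$ the multigraded
Hilbert series of $\cR$ and $\cT$ are those of $\cR(N,m)$ and $\cT(N,m)$.
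\end{theorem}

\begin{proof} Take a coinvariant $v\in V\otimes\cA\otimes V^*$ with leading
exponent $(i,j,\ba)$. Let $\sigma_1$ be the product of the coaction on $V$ with
$\rho_1$, let $\sigma_{2m}$ be the product of $\rho_{2m}$ with the coaction on
$V^*$, and put $\sigma_s=\rho_s$ for $1<s<2m$. The first $2m$ blocks of the key
are the weights for these coactions. So the component $v'$ of $v$ containing the
leading term has the smallest sequence of weights, and Lemma~\ref{lem:tensor}
applies to it with $\alpha=\alpha_c$. The right hand side in that lemma is zero.
Using Lemma~\ref{lem:string} for even $s$, we get
\begin{equation}\label{eq:bounds}
\varphi^{\alpha_c}_{\sigma_{2k-1}}(v')\leq\langle\kappa_{k-1},\alpha_c\rangle,
\qquad
\varphi^{-\alpha_c}_{\sigma_{2k}}(v')\leq\langle\kappa_k,\alpha_c\rangle
\qquad(k=1,\ldots,m),
\end{equation}
because the first $2k$ weights of $v'$ add up to $-\kappa_k$.

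View $v'$ as a matrix. Its first non-zero row is the $i$th, and the first
non-zero entry $v''$ of this row is the $j$th. Apply Lemma~\ref{lem:tensor} with
$\alpha=\alpha_c$ to $v'$ and the two factors of $\sigma_1$, listing $\rho_1$
first. A component whose $\rho_1$-weight is lower by a multiple of $\alpha_c$
would lie in an earlier row, so the hypothesis holds for the $i$th row. Thus
$\varphi^{\alpha_c}_{\rho_1}$ vanishes on this row. Next apply the lemma with
$\alpha=-\alpha_c$ to this row and the two factors of $\sigma_{2m}$. In the same
way it shows that $\varphi^{-\alpha_c}_{\rho_{2m}}(v'')=0$. Therefore
\eqref{eq:bounds} remains true with $v''$ in place of $v'$ and $\rho_s$ in place
of $\sigma_s$.

Fix $k$, and let $f\in\cB$ be the coefficient of
$\bigotimes_{l\neq k}x^{a(l)}$ in $v''$. Its smallest exponent is $a(k)$, and it
inherits the two bounds for $\rho_{2k-1}$ and $\rho_{2k}$. Comparing with
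Lemma~\ref{lem:matrix}, we find $P^k_{cp}\geq 0$ and $Q^k_{cp}\geq 0$. Equality
\eqref{eq:weight} holds since $v$ has weight zero. So $\ba\in\Gamma_{ij}$. The
same argument without $V$ and $V^*$ shows that the leading exponents of $\cR$
lie in $\Gamma$.

The dimension of a subspace is the number of its leading exponents. By
Proposition~\ref{prop:count}, it remains to see that each multihomogeneous
component of $\cR$ or $\cT$ is at least as large as the classical one. Now
$\cF$, with its monomial basis, comultiplication and quantum minors, is defined
over a Laurent polynomial ring over $\mz$. So such a component is the kernel of
the specialization at $q\in K$ of a matrix over that ring. Its dimension is at
least the dimension obtained for transcendental $q\in\mc$, and the latter is
classical by Theorem 4.2 of \cite{dl}.
\end{proof}

By a {\it quantum affine space} we mean a polynomial algebra in which the
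variables commute up to non-zero scalars. Its ordered monomials will be written
$y^{\ba}$.

\begin{proposition}\label{prop:filtration}
There is an ascending filtration of $\cA$ by finite dimensional graded subspaces
such that $\gr\cA$ is a quantum affine space in $mN^2$ variables, and $\gr\cR$
is spanned by the $y^{\ba}$ with $\ba\in\Gamma$. Moreover, the $\cR$-bimodule
$\cT$ has a compatible filtration with
\[\gr\cT\cong\bigoplus_{i,j}{\mathrm{Span}}_K\{y^{\ba}\mid\ba\in\Gamma_{ij}\}.\]
\end{proposition}

\begin{proof} Choose $d\geq 2$ such that $\Gamma$, and each $\Gamma_{ij}$ over
$\Gamma$, is generated in total degree at most $d$. Choose an integral linear
form $\theta$ that is strictly increasing on the finitely many keys of total
degree at most $d$. For a large integer $L$, the linear form
$\ell(\ba)=L\deg\ba-\theta(\key(\ba))$ is positive on the exponents of the
$mN^2$ generators of $\cA$. Filter $\cA$ by giving the generators these degrees.

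By Proposition~\ref{prop:order} (ii), the ordered products of the generators
form a basis of $\cA$, related to the $x^{\ba}$ by a triangular matrix, and any
two generators commute up to $q^{\bullet}$ modulo terms of lower filtration. So
$\gr\cA$ is a quotient of a quantum affine space, and equals it by a dimension
count. Filter $M_N(\cA)$ by shifting the filtration of the $(i,j)$-entry by
$L-\theta(\key(i,j,0))$, and give $\cR$ and $\cT$ the induced filtrations.

For a homogeneous element of degree at most $d$, the symbol is a non-zero
multiple of the monomial given by the leading exponent. By
Theorem~\ref{th:leading} and the choice of $d$, the spaces $\gr\cR$ and $\gr\cT$
contain all the stated monomials. They are spanned by them, again by counting
dimensions.
\end{proof}

\begin{theorem}\label{th:domain}
The algebras $\cR$ and $\cT$ are finitely generated noetherian domains, and
$\cT$ is finitely generated as a left and as a right $\cR$-module.
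\end{theorem}

\begin{proof} The algebra $\gr\cR$ is a quotient of a quantum affine space, so
it is finitely generated and noetherian, and $\gr\cT$ is a finite module over it
on each side. These properties lift to $\cR$ and $\cT$. In the same way $\cA$ is
a noetherian domain of finite global dimension. Let $\cD$ be its quotient
division ring.

It remains to show that a non-zero homogeneous $F\in\cT$ is invertible in
$M_N(\cD)$. We adapt the computation of the index of a generic algebra from
dimensions of representations (cf. \cite{me}). The map
$e_j\otimes f\mapsto\sum_ie_i\otimes f^i_jf$ is an endomorphism of $V\otimes\cA$
both as a right $\cA$-module and as a comodule. Its image $I$ is graded by
degree and by weight, and has a finite graded free resolution. Hence the graded
character of $I$ is that of $\cA$ multiplied by a Laurent polynomial
$g(t,z_1,\ldots,z_N)$ with integer coefficients, and the rank of $I$ is
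$g(1,\ldots,1)$.

Characters of finite dimensional comodules are symmetric in the $z_i$ (see
Chapter 8 of \cite{pw}). So $g$ is symmetric in the $z_i$, and it is homogeneous
of degree one in them. The cyclic group of order $N$ acts freely on the integer
vectors with coordinate sum $1$. Thus $N$ divides the rank of $I$. Since
$I\neq 0$, this rank is $N$, as required.
\end{proof}


\section{Translates of the cone}\label{sec:cone}

Write $\Lambda$ for the lattice of $m$-tuples of integer matrices. Let $C$ be
the cone of real solutions of \eqref{eq:weight} and \eqref{eq:inequalities} for
$\xi=\eta=0$, so that $\Gamma=C\cap\Lambda$, and let $C^{\circ}$ be its relative
interior. We begin by removing superfluous inequalities.

The conditions $P^1_{c,N+1-c}\geq 0$ for $c=1,2,\ldots$ force successively
$a(1)^s_t=0$ for $s+t>N+1$. Our system has the symmetry
\[(a(1),\ldots,a(m))\mapsto(a(m)^{\tp},\ldots,a(1)^{\tp}),\]
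which interchanges $\xi$ with $\eta$, and $P^k$ with $Q^{m+1-k}$. So $a(m)$ has
the same triangular shape. Let $E(\xi,\eta)$ be the real affine space defined by
these vanishing conditions and \eqref{eq:weight}. Note that
\[\dim E(0,0)=mN^2-N(N-1)-(N-1)=h.\]

We call the following functions {\it basic}: for $1<k<m$, all of $a(k)^s_t$,
$P^k_{cp}$, $Q^k_{cp}$; for $k=1$, the functions
\[a(1)^s_t\quad(s+t\leq N),\qquad a(1)^N_1,\qquad
P^1_{cp},\ Q^1_{cp}\quad(c+p\leq N);\]
and for $k=m$, the images of the latter under the symmetry. On $E(\xi,\eta)$ we
have
\begin{align*}
&a(1)^{N-c}_{c+1}=a(1)^{N+1-c}_c+P^1_{N-c,c};\\
&P^1_{cp}=0,\quad
Q^1_{cp}=\langle\kappa_1,\alpha_c\rangle=Q^1_{c,N-c}+P^1_{N-c,c}
\qquad\mbox{ for }c+p>N.
\end{align*}
Therefore a point of $E(\xi,\eta)$ satisfies \eqref{eq:inequalities} if and only
if the basic functions are non-negative there. We shall also use the identities
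\begin{equation}\label{eq:pair}
P^1_{11}-Q^1_{11}=\langle\xi,\alpha_1\rangle,\qquad
P^1_{11}+Q^1_{11}=P^1_{12}+Q^1_{12}.
\end{equation}

\begin{proposition}\label{prop:cone}
\begin{itemize}
\item[(i)] The cone $C$ has dimension $h$, and
$C^{\circ}\cap\Lambda=\bu+\Gamma$ for some $\bu\in\Gamma$.
\item[(ii)] For all $i,j$ the set $\Gamma_{ij}$ is non-empty, and there is a
rational point $\bw_{ij}$ with $\Gamma_{ij}=(\bw_{ij}+C)\cap\Lambda$.
\item[(iii)] If $(N,m)\neq(2,2)$, then $\bw_{ij}$ can be chosen so that in
addition $(-\bw_{ij}-\bu+C^{\circ})\cap\Lambda\subseteq\Gamma^-_{ij}$.
\end{itemize}
\end{proposition}

\begin{proof} It is convenient to put $a^c_{N+1}=0$ and to write
\begin{equation}\label{eq:telescope}
D_{cp}(\kappa,a)=\langle\kappa,\alpha_c\rangle
+\sum_{t=p}^N(a^c_{t+1}-a^{c+1}_t).
\end{equation}

(i) Let $u(1)^s_t$ be $1$ for $s+t\leq N$, let it be $t$ for $s+t=N+1$, and $0$
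otherwise. Put $u(m)=u(1)^{\tp}$, and for $1<k<m$ let all entries of $u(k)$ be
$1$. Then $\bu\in E(0,0)$, and $\kappa_k=(N-1,N-3,\ldots,1-N)$ for $0<k<m$. By
\eqref{eq:telescope}, every basic function takes the value $1$ at $\bu$. So $C$
spans $E(0,0)$, and $C^{\circ}$ is the set where all basic functions are
positive. As they are integral on $\Lambda$, the claim follows.

(ii) Define $g_n=0$ for $0\leq n<i$, $g_n=1/n$ for $i\leq n\leq N$, and
$g_n=1/N$ for $n>N$. The differences $\delta_n=g_n-g_{n+1}$ are
\[\delta_{i-1}=-\frac 1i,\qquad
\delta_n=\frac 1{n(n+1)}\quad(i\leq n<N),\qquad
\delta_n=0\quad\mbox{otherwise}.\]
Consider the skew-symmetric matrix $b_i$ with entries
\[(b_i)^s_t=\frac{t-s}2\,(\delta_{s+t-2}-\delta_{s+t-1}).\]
They vanish for $s+t>N+1$. Summation by parts shows that the $s$th row sum is
$\frac12(sg_s-(s-1)g_{s-1}-\frac 1N)$, and the sum in \eqref{eq:telescope}
telescopes. This gives
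\begin{align*}
&\row b_i-\col b_i=\epsilon_i-\tfrac 1N(1,\ldots,1),\\
&D_{cp}(0,b_i)=-D_{cp}(0,b_i^{\tp})=\delta_{c+p-1}.
\end{align*}
With $n=s+t-2$ we have $|(b_i)^s_t|\leq\frac n2|\delta_n-\delta_{n+1}|$. This
bound is zero for $n<i-2$. For $n=i-2$, $n=i-1$ and $n\geq i$ it is at most
\[\frac{i-2}{2i},\qquad\frac{(i-1)(i+2)}{2i(i+1)},\qquad\frac 1{2(n+1)},\]
respectively. So every entry of $b_i$ has absolute value less than $\frac12$.
Furthermore $|\delta_n|\leq\frac13$ for $n\geq 2$, while $\delta_1=\pm\frac12$
if $i\leq 2$, and $\delta_1=0$ otherwise.

The point $\bz=(b_i,0,\ldots,0,b_j^{\tp})$ lies in $E(\epsilon_i,\epsilon_j)$,
and all its $\kappa_k$ are multiples of $(1,\ldots,1)$. Call the pair
$P^1_{11},Q^1_{11}$ {\it exceptional} if $i\leq 2$, and the pair
$P^m_{11},Q^m_{11}$ exceptional if $j\leq 2$. We have shown that an exceptional
pair takes the values $\frac12$ and $-\frac12$ at $\bz$, and that every other
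basic function has absolute value less than $\frac12$ there. For a small
rational $\varepsilon>0$ put
\[\bw_{ij}=\bz-(\tfrac12-\varepsilon)\bu.\]
At this point an exceptional pair takes the values $\varepsilon$ and
$\varepsilon-1$, and the other basic functions lie strictly between $-1$ and
$0$.

A lattice point $\ba\in E(\epsilon_i,\epsilon_j)$ belongs to $\bw_{ij}+C$ if and
only if $f(\ba)\geq f(\bw_{ij})$ for every basic function $f$. If $f$ is not
exceptional, this is equivalent to $f(\ba)\geq 0$, since $f(\ba)$ is an integer.
The two members of an exceptional pair differ by the constant $1$, by
\eqref{eq:pair}. So their two conditions hold exactly when the smaller member is
non-negative at $\ba$, that is, when both are. Hence
$\Gamma_{ij}=(\bw_{ij}+C)\cap\Lambda$. To get an element of this set, let $a(1)$
be the sum of the matrix units at the positions $(i,1)$ and $(1,j)$, let the
other $a(k)$ be zero, and add a large multiple of $\bu$.

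(iii) A lattice point $\ba$ of $-\bw_{ij}-\bu+C^{\circ}$ lies in
$E(-\epsilon_i,-\epsilon_j)$. A non-exceptional basic function is an integer
greater than $-1$ at $\ba$, so it is non-negative. The members of an exceptional
pair are integers differing by $1$, and it suffices to show that their sum is
non-negative. By symmetry we may take the pair with $k=1$, whose sum is
$P^1_{12}+Q^1_{12}$ by \eqref{eq:pair}. If $N\geq 3$, both summands are basic
and non-exceptional. If $N=2$ and $m\geq 3$, the sum equals
$\langle\kappa_1,\alpha_1\rangle=P^2_{12}+a(2)^2_2$, and the same is true of
these two summands.
\end{proof}


\section{Homological properties}\label{sec:homological}

Recall that the {\it grade} $j(M)$ of a module over a noetherian algebra $A$ is
the least $n$ with $\Ext^n_A(M,A)\neq 0$. The algebra is {\it
Auslander--Gorenstein} if it has finite injective dimension on both sides, and
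for every finitely generated left or right module $M$, all submodules of
$\Ext^n_A(M,A)$ have grade at least $n$. It is {\it Cohen--Macaulay} if moreover
$j(M)+\GKdim M=\GKdim A$ for all such $M\neq 0$. Over such an algebra, $M$ is a
{\it maximal Cohen--Macaulay module} if $\Ext^n_A(M,A)=0$ for all $n>0$.

We shall use the following known results.
\begin{itemize}
\item[(a)] The semigroup algebra of the lattice points in a pointed rational
cone is Cohen--Macaulay over any field, and its multigraded canonical module is
spanned by the interior lattice points (Hochster, Danilov, Stanley; see Theorem
6.3.5 in \cite{bh}).
\item[(b)] Twisting such an algebra by a $2$-cocycle of the lattice gives a
noetherian domain that is a maximal order. The twist has finite injective
dimension if the commutative algebra is Gorenstein \cite{rz1}. Twisting is an
equivalence between the categories of lattice-graded modules, and it preserves
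graded free modules.
\item[(c)] A connected graded noetherian algebra of finite injective dimension
$n$, generated by homogeneous normal elements, is Auslander--Gorenstein and
Cohen--Macaulay of Gelfand--Kirillov dimension $n$ \cite{zh}.
\item[(d)] Let $A$ be a positively filtered algebra such that $\gr A$ is a
connected graded noetherian domain. If $\gr A$ is Auslander--Gorenstein and
Cohen--Macaulay, then so is $A$ (\cite{bj}, and Lemma 4.4 in \cite{sz}). If
$\gr A$ is a maximal order, then so is $A$ (5.1.6 in \cite{mr}). If $M$ is a
positively filtered module with $\gr M$ finitely generated, then
$\gr\Ext^n_A(M,A)$ is a subquotient of $\Ext^n_{\gr A}(\gr M,\gr A)$ \cite{bj}.
\end{itemize}

\begin{theorem}\label{th:invariants}
For every field $K$ and every $q\in K^{\times}$, the algebra $\cR_q(N,m)$ is
Auslander--Gorenstein and Cohen--Macaulay, with injective dimension and
Gelfand--Kirillov dimension $h$. It is a maximal order in its quotient division
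ring.
\end{theorem}

\begin{proof} By (a) and Proposition~\ref{prop:cone} (i), the algebra
$K[\Gamma]$ is Gorenstein of dimension $h$. By
Proposition~\ref{prop:filtration}, $\gr\cR$ is a twist of $K[\Gamma]$, and its
monomials are normal elements. So (b) and (c) give all the assertions for
$\gr\cR$, and (d) carries the Auslander--Gorenstein, Cohen--Macaulay and maximal
order properties over to $\cR$. The Hilbert series gives $\GKdim\cR=h$. The
injective dimension is at most $h$ by (d), and at least $j(K)=h$.
\end{proof}

The {\it quantum trace} of a matrix $F=(f^i_j)$ is
$\qtr(F)=\sum_iq^{N+1-2i}f^i_i$. It maps $\cT$ to $\cR$ (see Section 4 of
\cite{dl}), and it is a homomorphism of $\cR$-bimodules.

\begin{theorem}\label{th:trace}
Let $K$ be any field and $q\in K^{\times}$.
\begin{itemize}
\item[(i)] $\cT_q(N,m)$ is a maximal Cohen--Macaulay module over $\cR_q(N,m)$,
on the left and on the right.
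\item[(ii)] If $(N,m)\neq(2,2)$, then the form $(F,G)\mapsto\qtr(FG)$
identifies $\cT$ with $\Hom_{\cR}(\cT,\cR)$, for either side.
\item[(iii)] If $(N,m)\neq(2,2)$, then $\cT_q(N,m)$ is Auslander--Gorenstein and
Cohen--Macaulay, of injective dimension $h$.
\end{itemize}
\end{theorem}

\begin{proof} We argue with left modules; the other side is identical.

(i) Let $M_{ij}$ be the $K[\Gamma]$-module spanned by $\Gamma_{ij}$. Choose
$n\geq 1$ with $n\bw_{ij}\in\Lambda$ for all $i,j$, and put
$B=K[C\cap\frac 1n\Lambda]$. This is a finite $K[\Gamma]$-module, and it is
maximal Cohen--Macaulay by (a). It splits into a direct sum of submodules
according to the cosets of $\Lambda$. The summand for the coset of $-\bw_{ij}$
is spanned by $C\cap(\Lambda-\bw_{ij})$, and by Proposition~\ref{prop:cone} (ii)
translation by $\bw_{ij}$ identifies it with $M_{ij}$. Thus $M_{ij}$ is maximal
Cohen--Macaulay over the Gorenstein ring $K[\Gamma]$, that is,
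$\Ext^k(M_{ij},K[\Gamma])=0$ for $k>0$. By Proposition~\ref{prop:filtration},
$\gr\cT$ is the twist of $\bigoplus M_{ij}$. So the higher Ext groups vanish for
$\gr\cT$ by (b), and for $\cT$ by (d).

(ii) The canonical module of $B$ is $\Hom_{K[\Gamma]}(B,\omega)$, where $\omega$
is the canonical module of $K[\Gamma]$. By (a) it is spanned by
$C^{\circ}\cap\frac 1n\Lambda$, while $\omega$ is free on a generator of degree
$\bu$. Separating the cosets, we see that $\Hom(M_{ij},K[\Gamma])$ has a basis
whose degrees run through $(-\bw_{ij}-\bu+C^{\circ})\cap\Lambda$. By
Proposition~\ref{prop:cone} (iii) this set is contained in $\Gamma^-_{ij}$. Our
filtrations are compatible with the total degree, so (b), (d),
Proposition~\ref{prop:count} and Theorem~\ref{th:leading} give
\[\dim\Hom_{\cR}(\cT,\cR)_d\leq\dim\cT_d\qquad\mbox{ for all }d\in\mz.\]
It is therefore enough to show that the degree preserving map
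$G\mapsto\qtr(-\,G)$ is injective.

Since no $\Gamma_{ij}$ is empty, we can choose for each $i,j$ an element
$F_{ij}\in\cT$ with leading exponent of the form $(i,j,\ba)$. Multiplication by
a non-zero element of $\cA$ does not change the position $(i,j)$. Hence the
$N^2$ elements $F_{ij}$ are linearly independent over $\cA$, and they form a
basis of $M_N(\cD)$ as a left $\cD$-space. If $\qtr(FG)=0$ for all $F\in\cT$,
then by linearity this holds for all $F\in M_N(\cD)$. Taking matrix units for
$F$, we get $G=0$.

(iii) The isomorphism in (ii) respects the left action of $\cT$ and the right
action of $\cR$. Together with (i), change of rings gives isomorphisms of
$\cR$-modules
\[\Ext^n_{\cT}(M,\cT)\cong\Ext^n_{\cR}(M,\cR)\]
for all $n$ and all left or right $\cT$-modules $M$. Since $\cT$ is a finite
graded $\cR$-module on both sides, a finitely generated $\cT$-module is finitely
generated over $\cR$, with the same Gelfand--Kirillov dimension. All the
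assertions now follow from Theorem~\ref{th:invariants}.
\end{proof}

For $q=1$ the algebras $\cR$ and $\cT$ are the ordinary ring of matrix
invariants and the ordinary trace ring over $K$. Ordering monomials by degree,
and then by decreasing key, is a term order in the usual sense.

\begin{corollary}\label{cor:classical}
Over a field of any characteristic, the trace ring of $m$ generic $N\times N$
matrices is a Cohen--Macaulay module over the ring of matrix invariants; that
is, it is free over the subalgebra generated by any homogeneous system of
parameters. The ring of matrix invariants has a finite SAGBI basis, whose leading
monomials do not depend on the field.
\end{corollary}

\begin{proof} The first statement is Theorem~\ref{th:trace} (i), because $\cR$
is Gorenstein. The second follows from Theorem~\ref{th:leading}, because the
monoid $\Gamma$ is finitely generated and its definition does not involve $K$.
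\end{proof}

\begin{remark}
{\rm The case $N=m=2$ has to be excluded from Theorem~\ref{th:trace} (ii). For
transcendental $q$, Theorem 5.2 of \cite{dl} shows that $\cT_q(2,2)$ is free
over $\cR_q(2,2)$ with a basis in degrees $0,1,1,2$. So its dual contains
elements of negative degree.}
\end{remark}

\begin{remark}
{\rm Theorem~\ref{th:leading} shows that the degrees of the generators of
$\Gamma$ bound the degrees needed to generate $\cR_q(N,m)$, uniformly in $K$ and
$q$. We do not obtain explicit generators, nor an improvement of the known
degree bounds in characteristic zero.}
\end{remark}


\end{document}
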